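\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,stmaryrd,enumerate}
\usepackage[margin=1.35in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fix}{fix}

\title[A short proof of slope 1 stability]{A short proof of slope 1 homological stability for general linear groups}
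\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the slope 1 stability theorem of Kupers--Miller--Patzt for the $\Z[1/2]$-homology of general linear groups. It applies to every Euclidean domain and uses only Tits buildings, division with remainder, and standard group homology.
\end{abstract}

\maketitle

\section{Introduction}

For a Euclidean domain $R$, the group $H_d(\GL_n(R);\Z)$ is independent of $n$ once $n$ exceeds roughly $2d$, by work of Maazen and Van der Kallen \cite{Maazen,vdK}. Kupers--Miller--Patzt doubled this stable range for the integers, the Gaussian integers, and the Eisenstein integers, at the cost of inverting $2$ in the coefficients \cite[Theorem A]{KMP}. Bernard--Miller--Sroka extended their theorem to a class of rings containing all Euclidean domains \cite{BMS}. For number rings and rational coefficients, slope 1 also follows from work of Li--Sun \cite{LiSun}.

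We give an elementary proof for Euclidean domains. The following statement contains Theorems A and B of \cite{KMP}.

\begin{atheorem}\label{thm:A}
If $R$ is a Euclidean domain and $n\geq 1$, then
\[H_d(\GL_n(R),\GL_{n-1}(R);\Z[1/2])=0\qquad\text{for } d<n.\]
Equivalently, $\GL_{n-1}(R)\to\GL_n(R)$ induces on $\Z[1/2]$-homology a surjection in degrees $d\leq n-1$ and an isomorphism in degrees $d\leq n-2$.
\end{atheorem}

It is proved together with a statement about the affine groups
\[\GL_n^m(R)\coloneqq\Hom(R^n,R^m)\rtimes\GL_n(R),\]
which consist of the automorphisms of $R^m\oplus R^n$ that are the identity on $R^m$.

\begin{atheorem}\label{thm:B}
If $R$ is a Euclidean domain and $m,n\geq0$, then the inclusion induces an isomorphism
\[H_d(\GL_n(R);\Z[1/2])\overset{\cong}{\lra} H_d(\GL_n^m(R);\Z[1/2])\qquad\text{for } d\leq n.\]
\end{atheorem}

We do not treat the non-Euclidean rings of \cite{BMS}, nor the separate slope $2/3$ result with integral coefficients in \cite[Theorem C]{KMP}.

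\subsection*{Comparison with earlier proofs}
The argument of \cite{KMP} has four stages.
\begin{enumerate}[(1)]
\item The complexes of partial frames and augmented partial frames are Cohen--Macaulay \cite{Maazen,CP,KMPW}.
\item Hence relative Steinberg modules have vanishing coinvariants.
\item Hence so does the top homology of Charney's splitting complex \cite{Charney}.
\item Stability follows from the theory of cellular $E_k$-algebras \cite{GKRW} and the computation of the homology of free $E_k$-algebras.
\end{enumerate}
In \cite{BMS} the augmented frames are avoided, but the Cohen--Macaulay property of the complex of partial bases and stages (3) and (4) remain. Jansen--Miller generalise stage (4), again using $E_k$-cells \cite{JM}.

We dispense with (1), (3), and (4). In Section~\ref{sec:buildings} we prove (2) by applying division with remainder directly to cycles in the building. In Section~\ref{sec:proofs} we deduce both theorems from the action on that same building. The only results we quote are textbook ones, such as Shapiro's lemma and the Lyndon--Hochschild--Serre spectral sequence \cite{Brown}.

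The closest precedent in method is Quillen's unpublished proof of slope 1 stability for fields other than $\mathbb F_2$, written up by Sprehn--Wahl \cite{SW}, who suggest that it might extend to some rings. Section~\ref{sec:proofs} is an adaptation of that argument. In particular, the resolution by Steinberg modules and the idea of including affine groups in the induction are Quillen's. Other borrowed ideas are credited where they are used.

\subsection*{Conventions}
Throughout, $R$ is a Euclidean domain with Euclidean function $\nu\colon R\to\mathbb N$, normalised so that $\nu(r)=0$ exactly when $r=0$. A \emph{line} is a summand of rank one. We put $\bk=\Z[1/2]$, and homology has coefficients in $\bk$ unless others are shown.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Relative Tits buildings and their top homology}\label{sec:buildings}

In this section we show that Steinberg modules have no coinvariants, treating the absolute and relative cases together. Let $M$ be a non-zero finitely generated free $R$-module and let $W\subseteq M$ be a summand, possibly zero. We write $\GL(M,\fix W)$ for the group of automorphisms of $M$ that are the identity on $W$.

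\subsection{Definitions and connectivity}

\begin{definition}
A submodule $V\subsetneq M$ is \emph{transverse} if $V\cap W=0$ and $V+W$ is a summand of $M$. The \emph{building} $\cT(M,W)$ is the poset of non-zero transverse submodules. The \emph{height} of $(M,W)$ is the largest rank of a transverse submodule, namely
\[h=\begin{cases}\rk M/W&\text{if } W\neq0,\\ \rk M-1&\text{if } W=0.\end{cases}\]
The \emph{Steinberg module} is $\St(M,W)\coloneqq\widetilde H_{h-1}(\cT(M,W))$. For $h=0$ this is $\bk$.
\end{definition}

By extending bases, $\GL(M,\fix W)$ acts transitively on the transverse submodules of each rank. If $V$ is transverse, then $W$ embeds as a summand of $M/V$, the height of $(M/V,W)$ is $h-\rk V$, and
\[\cT(M,W)_{>V}\cong\cT(M/V,W).\]

The building has dimension $h-1$, so $\St(M,W)$ is the module of cycles in the free $\bk$-module on the flags $V_1\subsetneq\dots\subsetneq V_h$. In particular it is free over $\bk$. Given such a cycle $z$ and a transverse line $L$, keep only the flags with $V_1=L$ and replace each by $V_2/L\subsetneq\dots\subsetneq V_h/L$. The result is a cycle
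\[z_L\in\St(M/L,W),\]
which is zero for all but finitely many $L$.

Choose a linear surjection $F\colon M\to R$, with $F(W)=R$ if $W\neq0$. Part (i) below is well known \cite[Section 4.2]{KMP}. We follow Quillen's proof of the Solomon--Tits theorem \cite{Quillen}, which also gives part (ii).

\begin{lemma}\label{lem:spherical}\
\begin{enumerate}[(i)]
\item $\widetilde H_i(\cT(M,W))=0$ for $i\neq h-1$.
\item Let $h\geq1$, and suppose that $z\in\St(M,W)$ has $z_L=0$ for all $L\not\subseteq\ker F$. Then $z=0$ if $\rk W\leq 1$, and $z\in\St(\ker F,W\cap\ker F)$ if $\rk W\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\rk M$. The building is empty if $h=0$, so let $h\geq1$. Let $\cT_0\subseteq\cT=\cT(M,W)$ be obtained by removing the lines not contained in $\ker F$. The order-preserving map $V\mapsto V\cap\ker F\subseteq V$ is a deformation retraction of $\cT_0$ onto
\[\cT^F\coloneqq\{V\in\cT\mid V\subseteq\ker F\}.\]
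If $\rk W\leq1$, then $\cT^F$ has greatest element $\ker F$ and is contractible. Otherwise $\cT^F=\cT(\ker F,W\cap\ker F)$, and the height is again $h$. In either case $\widetilde H_i(\cT_0)=0$ for $i\neq h-1$.

We recover $\cT$ from $\cT_0$ by attaching a cone on $\cT_{>L}\cong\cT(M/L,W)$ for each removed line $L$. By induction $H_i(\cT,\cT_0)=0$ for $i\neq h-1$, which proves (i). A cycle $z$ as in (ii) lies in $\cT_0$, so it comes from $\widetilde H_{h-1}(\cT^F)$.
\end{proof}

\subsection{Generators for the top homology}

Our generators are joins of $0$-spheres. Such joins appear in \cite[Section 3.2]{KMP}; compare also the generating sets of \cite[Section 4]{BMS}.

\begin{definition}\label{def:cubical}
Let $W_0\supseteq W$ be a summand of $M$, let $v_1,\dots,v_h$ be a basis of a complement of $W_0$, and put $W_i=W_0+Rv_1+\dots+Rv_i$. Let $v_i'\in v_i+W_{i-1}$ for $1\leq i\leq h$. The associated \emph{cubical class} is
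\[\br{v_1,v_1'}*\dots*\br{v_h,v_h'}\coloneqq\sum_{u}\sum_{\pi\in\mathfrak S_h}(-1)^{e(u)}\operatorname{sgn}(\pi)\,\big(\langle u_{\pi(1)}\rangle\subsetneq\dots\subsetneq\langle u_{\pi(1)},\dots,u_{\pi(h)}\rangle\big).\]
Here $u$ runs over the $2^h$ ways to choose an entry $u_i$ from each bracket, and $e(u)$ is the number of second entries chosen. For $h=0$ the class is $1\in\bk$.
\end{definition}

Each $u$ is a basis of a complement of $W_0\neq0$, so these flags lie in $\cT(M,W)$. The sum is a cycle. Indeed, for $j<h$ the faces omitting the $j$th term cancel on exchanging $\pi(j)$ and $\pi(j+1)$, and those omitting the last term cancel on changing the choice of $u_{\pi(h)}$. A cubical class depends only on the lines spanned by its entries, and changes sign if the two entries of a bracket are exchanged.

The next proof lowers the size of one coordinate, as in Maazen's work on partial bases \cite{Maazen}. For $W=0$ the result is a variant of the Ash--Rudolph theorem \cite{AR}.

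\begin{theorem}\label{thm:generators}
The cubical classes span $\St(M,W)$.
\end{theorem}

\begin{proof}
We use induction on $\rk M$, and may assume $h\geq1$. Define the \emph{size} of a vector by $|v|=\nu(F(v))$, and the size $|L|$ of a line as the least size of a generator. Thus $|L|=0$ exactly when $L\subseteq\ker F$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $L$ be a transverse line with $|L|>0$ and let $y\in\St(M/L,W)$. There is a linear combination $c$ of cubical classes such that $c_L=y$ and every other line occurring in $c$ has size less than $|L|$.}
\smallskip

By induction we may assume that $y=\br{x_2,x_2'}*\dots*\br{x_h,x_h'}$ is cubical, for a decomposition
\[M/L=(W_1/L)\oplus Rx_2\oplus\dots\oplus Rx_h\qquad\text{with } W_1\supseteq W\oplus L.\]
Let $v_1$ be a generator of $L$ of size $|L|$. By division with remainder by $F(v_1)$, every element of $M/L$ has a lift of size less than $|L|$. Choose such lifts $v_i,v_i'$ of $x_i,x_i'$ for $i\geq2$. We define $W_0$ and $v_1'$ as follows.
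\begin{itemize}
\item If $W\neq0$, then $W_1=W\oplus L$ by comparing ranks. Pick $w\in W$ with $F(w)=1$, and put $v_1'=v_1-F(v_1)w$ and $W_0=W$.
\item If $W=0$, then $W_1/L$ has rank one. Lift a generator to a vector $v_1'$ of size less than $|L|$, and put $W_0=R(v_1'-v_1)$.
\end{itemize}
In both cases $W_1=W_0\oplus L$ and $v_1'\in v_1+W_0$. Hence $c=\br{v_1,v_1'}*\dots*\br{v_h,v_h'}$ is a cubical class, and all its entries except $v_1$ have size less than $|L|$. The terms of $c$ beginning with $L$ are therefore those with $\pi(1)=1$ and $u_1=v_1$, so $c_L=y$. This proves the claim.

Now let $z\in\St(M,W)$ be non-zero, and let $N$ be the largest size of a line with $z_L\neq0$. If $N>0$, apply the claim to $y=z_L$ for each of the finitely many such lines of size $N$, and subtract the resulting classes from $z$. Only lines of size less than $N$ remain. Repeating this, we arrange that $z_L=0$ for all $L\not\subseteq\ker F$. By Lemma~\ref{lem:spherical}(ii), either $z=0$, or $\rk W\geq2$ and $z\in\St(\ker F,W\cap\ker F)$. By induction the latter module is spanned by cubical classes, and these are also cubical for $(M,W)$, with $W_0=W$.
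\end{proof}

\subsection{Coinvariants}

The following is due to Lee--Szczarba \cite{LS} for $W=0$, and to \cite{KMP,BMS} for $W\neq0$. The reflection in the proof is that of \cite[Section 3.3]{KMP}.

\begin{theorem}\label{thm:coinvariants}
If $h\geq1$, then $\St(M,W)_{\GL(M,\fix W)}=0$.
\end{theorem}

\begin{proof}
Let $c$ be a cubical class as in Definition~\ref{def:cubical}. Let $g\in\GL(M,\fix W)$ be the identity on $W_{h-1}$ and send $v_h$ to $-v_h'$. Then $g$ sends $v_h'$ to $-v_h$ and fixes all other entries, so $gc=-c$. As $2$ is invertible, $c$ is zero in the coinvariants. Now apply Theorem~\ref{thm:generators}.
\end{proof}

\section{Proofs of Theorem \ref{thm:A} and Theorem \ref{thm:B}}\label{sec:proofs}

In this section we omit $R$ from the notation and prove the following statements by a joint induction.
\begin{itemize}
\item[$(A_n)$] $H_d(\GL_n,\GL_{n-1})=0$ for $d<n$.
\item[$(B_n)$] $H_d(\GL_n)\to H_d(\GL_n^m)$ is an isomorphism for $d\leq n$ and all $m\geq0$.
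\end{itemize}
We regard $(A_0)$ as vacuous, and $(B_0)$ holds because $\GL_0^m$ is trivial. \emph{Fix $n\geq1$ and assume $(A_r)$ and $(B_r)$ for all $r<n$.} Taking inverse transposes shows that $(B_r)$ holds equally for the inclusion $\GL_r\subseteq\Hom(R^m,R^r)\rtimes\GL_r$.

\subsection{The homology of stabilisers}

Let $(M,W)$ have $\rk M/W=n$ and height $h\geq1$. Fix a vector $\ell$ spanning a transverse line, and a linear map $F\colon M\to R$ with $F(\ell)=1$. Put
\[G=\GL(M,\fix W),\qquad G'=\{g\in G\mid g\ell=\ell,\ F\circ g=F\}.\]

Let $V$ be a transverse submodule containing $\ell$. Then $V=R\ell\oplus V'$ with $V'=V\cap\ker F$. Choose a decomposition $M=V\oplus W\oplus U$. We regard $\GL(V)$ as a subgroup of $G$ acting trivially on $W\oplus U$, and $\GL(V')$ as a subgroup of $\GL(V)$ fixing $\ell$, so that $\GL(V')=\GL(V)\cap G'$. Let $P$ and $P'$ be the stabilisers of $V$ in $G$ and $G'$. Both map to $Q\coloneqq\GL(M/V,\fix W)$.

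\begin{lemma}\label{lem:stabilisers}\
\begin{enumerate}[(i)]
\item Every element of $Q$ lifts to an element of $P'$ that is the identity on $V$.
\item Suppose $r=\rk V<n$, and let $S$ be a $\bk[Q]$-module that is free over $\bk$. Then $H_q(P,P';S)=0$ for $q<r$, and the inclusion induces an isomorphism
\[H_r(\GL(V),\GL(V'))\otimes S_Q\overset{\cong}{\lra}H_r(P,P';S).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The submodule $Y=\{x-F(x)\ell\mid x\in W\oplus U\}$ is a complement of $V$ contained in $\ker F$. Let $Q$ act on $M=V\oplus Y$ trivially on $V$ and through the isomorphism $Y\cong M/V$ on $Y$. This action fixes $\ell$ and preserves $F$. For $w\in W$ it fixes $w-F(w)\ell$, and hence $w$. This proves (i).

The kernel $K$ of $P\to Q$ consists of the $g\in G$ with $(g-1)M\subseteq V$. The kernel $K'$ of $P'\to Q$ consists of those with $g\ell=\ell$ and $(g-1)M\subseteq V'$. That is,
\[K=\Hom(U,V)\rtimes\GL(V),\qquad K'=\Hom(U,V')\rtimes\GL(V').\]
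Restriction to $V$ is a retraction $\rho\colon(K,K')\to(\GL(V),\GL(V'))$. By $(B_r)$ and $(B_{r-1})$, it is an isomorphism on $H_q(K)$ for $q\leq r$ and on $H_q(K')$ for $q\leq r-1$. Being split, it is also surjective on $H_r(K')$. The five lemma gives
\[\rho_*\colon H_q(K,K')\overset{\cong}{\lra}H_q(\GL(V),\GL(V'))\qquad\text{for } q\leq r.\]
These groups vanish for $q<r$ by $(A_r)$. Conjugation by the lifts in (i) does not change $\rho$, so $Q$ acts trivially on $H_r(K,K')$. Part (ii) now follows from the relative Lyndon--Hochschild--Serre spectral sequence
\[E^2_{s,t}=H_s\big(Q;H_t(K,K')\otimes S\big)\Longrightarrow H_{s+t}(P,P';S).\qedhere\]
\end{proof}

\subsection{A surjection on relative homology}

Both induction steps will follow from the next proposition.

\begin{proposition}\label{prop:surjective}
If $\rk V=h$, then $H_d(\GL(V),\GL(V'))\to H_d(G,G')$ is surjective for $d\leq h$.
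\end{proposition}

\begin{proof}
Let $\cX$ be the poset of all transverse submodules, including $0$, and let $\cX'$ be the subposet of those containing $\ell$. Each has a least element, so is contractible. Let $\cX_p\subseteq\cX$ consist of the submodules of rank at least $h-p$. It is obtained from $\cX_{p-1}$ by attaching a cone on $\cX_{>Z}\cong\cT(M/Z,W)$ for each $Z$ of rank $h-p$, and $(M/Z,W)$ has height $p$. By Lemma~\ref{lem:spherical}(i), $H_*(\cX_p,\cX_{p-1})$ is concentrated in degree $p$, where it is
\[C_p=\bigoplus_{Z\in\cX,\ \rk Z=h-p}\St(M/Z,W).\]
As with cellular chains, the complex $C_*$ computes $H_*(\cX)$, so it is a resolution of $\bk$ by $\bk[G]$-modules. The same argument for $\cX'$ shows that the summands with $\ell\in Z$ form a subcomplex $C'_*$ resolving $\bk$ by $\bk[G']$-modules.

Let $B_*$ be a free $\bk[G]$-resolution of $\bk$. Filtering the mapping cone of $B_*\otimes_{G'}C'_*\to B_*\otimes_GC_*$ by $p$ gives a spectral sequence
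\[E^1_{p,q}=H_q(G,G';C_p,C'_p)\Longrightarrow H_{p+q}(G,G'),\qquad 0\leq p\leq h.\]
The group $G$ is transitive on the elements of $\cX$ of each rank. The same holds for $G'$ and $\cX'$, because $G'$ surjects onto $\GL(M/R\ell,\fix W)$ by Lemma~\ref{lem:stabilisers}(i). For $p<h$, choose $Z\in\cX'$ of rank $h-p$, with stabilisers $P_Z\subseteq G$ and $P'_Z\subseteq G'$. Shapiro's lemma gives
\[E^1_{p,q}\cong H_q\big(P_Z,P'_Z;\St(M/Z,W)\big).\]
If $0<p<h$, then $\rk Z<n$, so this vanishes for $q\leq h-p$ by Lemma~\ref{lem:stabilisers}(ii) and Theorem~\ref{thm:coinvariants}. Since $C'_h=0$, we also have $E^1_{h,0}=\St(M,W)_G=0$.

Thus only the column $p=0$ contributes in total degrees $d\leq h$, and the edge map $H_d(P,P')\to H_d(G,G')$ is surjective in these degrees. If $W\neq0$, then $M=V\oplus W$ and $(P,P')=(\GL(V),\GL(V'))$. If $W=0$, then $h=n-1$, and we conclude by Lemma~\ref{lem:stabilisers}(ii) with $S=\bk$.
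\end{proof}

\subsection{The induction step for general linear groups}

For $W=0$ we show that this surjection is the zero map.

\begin{proof}[Proof of $(A_n)$]
The case $n=1$ concerns only $H_0$ and is clear, so let $n\geq2$. Take $M=R^n$, $W=0$, $\ell=e_1$, and let $F$ be the first coordinate. Take $V=\langle e_1,\dots,e_{n-1}\rangle$ and $U=Re_n$. Then $G=\GL_n$, and $G'=\GL(\langle e_2,\dots,e_n\rangle)$ is conjugate to the standard $\GL_{n-1}$. Write $D=\GL(V')$. By Proposition~\ref{prop:surjective}, the composite
\begin{equation}\label{eq:composite}
H_d(\GL(V),D)\lra H_d(G,D)\lra H_d(G,G')
\end{equation}
is surjective for $d\leq n-1$.

Let $\tau$ be the permutation matrix exchanging $e_1$ and $e_n$. It centralises $D$ and conjugates $\GL(V)$ to $G'$. As $2$ is invertible, $D\to D\times\langle\tau\rangle$ is a homology isomorphism, and hence
\[H_*(G,D)\cong H_*(G,D\times\langle\tau\rangle).\]
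Conjugation by an element of the subgroup acts trivially on the homology of a pair of groups. So conjugation by $\tau$ acts trivially on the right-hand side, and therefore on the left. It follows that the first map in \eqref{eq:composite} has the same image as $H_d(G',D)\to H_d(G,D)$. This image maps to zero in $H_d(G,G')$, so $H_d(G,G')=0$ for $d\leq n-1$.
\end{proof}

\subsection{The induction step for affine groups}

For $W\neq0$ we choose $F$ to be surjective on $W$, which places $G'$ inside a smaller affine group.

\begin{proof}[Proof of $(B_n)$]
The inclusion $\GL_n\to\GL_n^m$ has a retraction, so only surjectivity is needed. We use induction on $m$, the case $m=0$ being trivial. For $m\geq1$ take $M=W\oplus V$ with $W=R^m$ and $V=R^n$, so that $G=\GL_n^m$ and $h=n$. Choose basis vectors $w\in W$ and $\ell\in V$, and choose $F$ with $F(w)=F(\ell)=1$.

Let $d\leq n$ and $x\in H_d(G)$. By Proposition~\ref{prop:surjective}, the image of $x$ in $H_d(G,G')$ comes from some $y\in H_d(\GL(V),\GL(V'))$. Then $\partial y\in H_{d-1}(\GL(V'))$ maps to zero in $H_{d-1}(G')$. The action on $M/(W\oplus R\ell)\cong V'$ retracts $G'$ onto $\GL(V')$, so $\partial y=0$. Thus $y$ lifts to $H_d(\GL(V))$, and $x$ is the sum of a class from $H_d(\GL(V))$ and a class from $H_d(G')$.

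It remains to treat classes from $H_d(G')$. Since $M=Rw\oplus\ker F$, we have
\[G'\subseteq G_F\coloneqq\{g\in G\mid F\circ g=F\}\cong\GL\big(\ker F,\fix(W\cap\ker F)\big)\cong\GL_n^{m-1}.\]
Let $V_1$ be a complement of $W\cap\ker F$ in $\ker F$. By induction on $m$, the map $H_d(\GL(V_1))\to H_d(G_F)$ is surjective. But $V_1$ is also a complement of $W$ in $M$, so $\GL(V_1)$ is conjugate to $\GL(V)$ in $G$. Hence the image of $H_d(G')$ in $H_d(G)$ lies in that of $H_d(\GL(V))$, and so does $x$.
\end{proof}

This completes the induction and proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Optimality}

For the sharpness of Theorem~\ref{thm:A}, see \cite[Section 5.3]{KMP}. In Theorem~\ref{thm:B} the bound $d\leq n$ cannot be raised to $d\leq n+1$, since $\GL_1^2(\Z)=\Z^2\rtimes\{\pm1\}$ has $H_2\cong\bk$ while $H_2(\GL_1(\Z))=0$. Nor can $\bk$ be replaced by $\Z$, since the infinite dihedral group $\GL_1^1(\Z)$ has abelianisation $(\Z/2)^2$.

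\end{document}
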